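\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openproblem}{Open Problem}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Nt}{\smash{\widetilde{\mathcal{N}}}}
\newcommand{\ut}{\widetilde{u}}
\newcommand{\at}{\widetilde{a}}
\newcommand{\wt}{\widetilde{w}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\dot{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}
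\DeclareMathOperator{\Per}{Per}

\title[Decomposition of liftings over general coverings]{Decomposition and endpoint estimates for liftings of fractional Sobolev mappings over general coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a compact Riemannian manifold $\M$ and a Riemannian covering $\pi:\Nt\to\N$ of a complete manifold with uniformly separated fibres, every map in $\W^{s,p}(\M,\N)$ with $0<s<1$ and $sp\ge1$ is shown to have a lifting in $\W^{s,p}+BV$, whatever the fundamental groups of $\M$ and $\N$. When $sp\ge2$ and $\M$ is simply-connected, there is a lifting in $\W^{s,p}+\W^{1,sp}$, and a pointwise inequality yields the optimal integrability of its large oscillations. The existence of this lifting only requires a finite gap potential, at an optimal threshold. The nonlinear characterization of $\W^{s,p}+\W^{1,sp}$ is proved directly, for Banach-valued maps.
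\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Given a covering map $\pi:\Nt\to\N$, a \emph{lifting} of a measurable map $u:\M\to\N$ is a measurable map $\ut:\M\to\Nt$ such that $\pi\circ\ut=u$ almost everywhere. Liftings always exist, and the lifting problem asks how much of the regularity of $u$ a well-chosen one can inherit.

Throughout this work, $\M$ is a compact connected Riemannian manifold of dimension $m$, possibly with a smooth boundary, and $\pi$ is a Riemannian covering between complete connected manifolds such that, for some $\delta\in(0,\infty)$,
\begin{equation}\label{eq:sep}
\text{distinct points of a fibre of $\pi$ are at distance at least $\delta$.}
\end{equation}
When $\N$ is compact, \eqref{eq:sep} holds with $\delta=2\inj(\N)$. All distances are denoted by $d$, and measurable maps are understood to be separably valued. For a measurable map $f$ from $\M$ to a metric space, $0<s<1$, $p\ge1$ and $\gamma,\lambda>0$, we consider the \emph{Gagliardo energy}, its \emph{truncation} and the \emph{gap potential}
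\begin{gather*}
E_{s,p}(f)\coloneqq\iint_{\M\times\M}\frac{d(f(x),f(y))^p}{d(x,y)^{m+sp}}\dif y\dif x,\qquad
E^\lambda_{s,p}(f)\coloneqq\iint_{\M\times\M}\frac{d(f(x),f(y))^p\wedge\lambda^p}{d(x,y)^{m+sp}}\dif y\dif x,\\
J^\lambda_\gamma(f)\coloneqq\iint_{d(f(x),f(y))\ge\lambda}\frac{\dif y\dif x}{d(x,y)^{m+\gamma}} .
\end{gather*}
One has $\lambda^pJ^\lambda_{sp}\le E^\lambda_{s,p}\le E_{s,p}$, and $\W^{s,p}$ is the set of maps for which $E_{s,p}$ is finite.

\medskip

When $sp<1$, there is a lifting in $\W^{s,p}$, by the works of Bourgain, Brezis \& Mironescu \cite{BBM00} and Bethuel \& Chiron \cite{BC}. Mironescu \& Van Schaftingen \cite{MVS} reached the same conclusion when $sp\ge2$, $\M$ is simply-connected and $\Nt$ is compact. This fails in general if $1\le sp<2\le m$, or if $1\le sp<m$ and $\Nt$ is a noncompact covering of a compact manifold \cite{BBM00,BC}.

For the covering $\R\to\mathbb S^1$, the right substitutes have been found by Bourgain, Brezis, Mironescu and Nguyen \cite{BB,BBM05,N08,M08,M10,BM}. There is a lifting in $\W^{s,p}+BV$ as soon as $sp\ge1$, and a lifting in $\W^{s,p}+\W^{1,sp}$ when $sp\ge2$ and the domain is simply-connected. For general coverings, Canevari \& Orlandi \cite{CO} have lifted $BV$ maps to $BV$ maps, and the best result that we know of in the fractional scale is the following.

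\begin{theorem}[Van Schaftingen {\cite[th.\ 1.2]{VS}}]\label{th:VS}
If $\N$ is compact, if $\M$ is simply-connected and if $sp\ge2$, then every $u\in\W^{s,p}(\M,\N)$ has a lifting such that $E^1_{s,p}(\ut)\le CE_{s,p}(u)$.
\end{theorem}

It is also proved in \cite[th.\ 1.4 \& prop.\ 1.5]{VS} that this estimate holds a priori when $sp>1$, and that the truncated numerator can be allowed to grow like any power $q<sp$ of the distance.

\medskip

Our first goal is to cover \emph{the whole range $sp\ge1$, with no topological assumption}. Since $\Nt$ has no linear structure, we compose the lifting with Lipschitz maps into Banach spaces; the spaces $BV$ and $\W^{1,q}$ of Banach-valued maps are recalled in \S\ref{sec:banach}.

\begin{theorem}\label{th:BV}
Let $s\in(0,1)$ and $p\in(1,\infty)$. If $sp\ge1$, then there is a constant $C$, depending only on $\M$, $s$ and $p$, such that every $u\in\W^{s,p}(\M,\N)$ has a lifting $\ut$ with the following property. For every Banach space $X$ and every $1$-Lipschitz map $F:\Nt\to X$, one has $F\circ\ut=g+h$ with $g\in\W^{s,p}(\M,X)$, $h\in BV(\M,X)$ and
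\begin{equation}\label{eq:BV}
E_{s,p}(g)+\delta^{p-1}|Dh|(\M)+\delta^{p-sp}\bigl(|Dh|(\M)\bigr)^{sp}\le CE_{s,p}(u).
\end{equation}
Moreover, for every $r>0$,
\begin{equation}\label{eq:excess}
\frac1{r^{m+1}}\iint_{d(x,y)<r}\Bigl(d(\ut(x),\ut(y))-d(u(x),u(y))\Bigr)\dif y\dif x\le\frac{C}{\delta^{p-1}}E_{s,p}(u).
\end{equation}
\end{theorem}

One can take for $F$ a Nash embedding, a distance-preserving Kuratowski embedding, or the identity when $\Nt=\R$; the last choice gives back the result for the circle. The space $BV$ cannot be replaced by $\W^{1,1}$ (Remark \ref{rem:vortex}). For a general covering, the distance between two liftings of the same map need not be locally constant, and the difficulty is to control the height of the jumps as well as their area.

\medskip

Our second goal is to find the \emph{optimal form} of Theorem \ref{th:VS}. We call a lifting \emph{jump-free} when $J_1^{\delta/3}(\ut)<\infty$. Lipschitz liftings are jump-free, and so are the liftings considered in \cite[th.\ 1.2 \& 1.4]{VS} when $\delta=2\inj(\N)$.

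\begin{theorem}\label{th:free}
Let $s\in(0,1)$ and $p\in(1,\infty)$ satisfy $sp>1$, and let $u\in\W^{s,p}(\M,\N)$.
\begin{enumerate}
\item[(i)] If $sp\ge2$ and $\M$ is simply-connected, then $u$ has a jump-free lifting.
\item[(ii)] If $\ut$ is a jump-free lifting of $u$, then there is a function $G:\M\to[0,\infty]$ such that, for almost every $(x,y)$,
\begin{equation}\label{eq:point}
d(\ut(x),\ut(y))\le d(u(x),u(y))\vee\Bigl(d(x,y)\bigl(G(x)+G(y)\bigr)\Bigr),
\end{equation}
and every $1$-Lipschitz map $F$ from $\Nt$ to a Banach space satisfies $F\circ\ut=g+h$ with $g\in\W^{s,p}$ and $h\in\W^{1,sp}$, where
\begin{equation}\label{eq:free}
E_{s,p}(g)+\delta^{p-sp}\int_\M\bigl(|Dh|^{sp}+G^{sp}\bigr)\le CE_{s,p}(u).
\end{equation}
The constant $C$ depends only on $\M$, $s$ and $p$.
\end{enumerate}
\end{theorem}

For compact $\N$ and finite-dimensional $X$, such a decomposition can also be obtained by combining \cite[th.\ 1.4 \& 1.6]{VS}. Allowing any Banach space lets $F$ preserve distances. By Theorem \ref{th:sum} below, when $\N$ is compact the jump-free liftings of maps in $\W^{s,p}(\M,\N)$ are then exactly the maps $\ut$ such that $F\circ\ut\in\W^{s,p}+\W^{1,sp}$.

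Inequality \eqref{eq:point} determines which growth of the numerator is admissible in Theorem \ref{th:VS}.

\begin{corollary}\label{cor:orlicz}
Let $sp>1$ and let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\Phi(t)=t^p$ for $t\le1$. If
\begin{equation}\label{eq:dini}
\int_1^\infty\frac{\Phi(t)}{t^{1+sp}}\dif t<\infty,
\end{equation}
then there is a constant $C$ such that every jump-free lifting $\ut$ of a map $u\in\W^{s,p}(\M,\N)$ satisfies
\begin{equation}\label{eq:orlicz}
\iint_{\M\times\M}\frac{\Phi\bigl(d(\ut(x),\ut(y))\bigr)}{d(x,y)^{m+sp}}\dif y\dif x\le CE_{s,p}(u).
\end{equation}
If $\N$ is compact and $\Nt$ is not, then \eqref{eq:dini} is also necessary for this to hold.
\end{corollary}

The existence of the lifting and the bound on its large oscillations do not in fact need any Sobolev regularity.

\begin{theorem}\label{th:gap}
Let $\gamma>1$, let $0<\lambda\le\delta/3$ and let $u:\M\to\N$ be measurable with $J^\lambda_\gamma(u)<\infty$.
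\begin{enumerate}
\item[(i)] If $\gamma\ge2$ and $\M$ is simply-connected, then $u$ has a jump-free lifting.
\item[(ii)] Every jump-free lifting $\ut$ of $u$ satisfies, with $C$ depending only on $\M$ and $\gamma$,
\begin{equation}\label{eq:gap}
\sup_{t\ge\lambda}\,t^\gamma J^t_\gamma(\ut)\le C\lambda^\gamma J^\lambda_\gamma(u).
\end{equation}
\end{enumerate}
\end{theorem}

The threshold $\delta/3$ is optimal (Remark \ref{rem:threshold}). Gap potentials were used to bound the degree by Bourgain, Brezis \& Nguyen \cite{BBN}, and to bound phases of smooth circle-valued maps by Nguyen \cite{N08}. For the unit circle, $\delta/3$ is the arc subtended by a chord of length $\sqrt3$, which is Nguyen's optimal threshold for the degree \cite{N07}. Our proof of existence does not rely on any density theorem, which is why $\N$ need not be compact.

\medskip

The decomposition in Theorem \ref{th:free} comes from a statement in which no covering appears.

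\begin{theorem}\label{th:sum}
Let $X$ be a Banach space, let $s\in(0,1)$, $p\in(1,\infty)$ and $\lambda>0$. If $sp\ge1$ and if $f:\M\to X$ is measurable with $E^\lambda_{s,p}(f)<\infty$, then $f=g+h$ with $g\in\W^{s,p}(\M,X)$, $h\in\W^{1,sp}(\M,X)$ and
\[
E_{s,p}(g)+\lambda^{p-sp}\int_\M|Dh|^{sp}\le CE^\lambda_{s,p}(f).
\]
If $sp>1$, then conversely $E^\lambda_{s,p}(g+h)\le C\bigl(E_{s,p}(g)+\lambda^{p-sp}\int_\M|Dh|^{sp}\bigr)$ for all such $g$ and $h$. The constants depend only on $\M$, $s$ and $p$.
\end{theorem}

For $X=\R$ and $sp>1$, this was deduced in \cite[th.\ 1.6]{VS} from the theory of circle-valued maps. A direct proof is requested in \cite[Open Problem 1]{VS}, and \S\ref{sec:sum} provides one.

\medskip

For the circle, smooth liftings are still controlled in $\W^{s,p}+\W^{1,1}$ when $sp=1$ \cite{BB,N08,M08}. One could thus hope that the decomposition in Theorem \ref{th:free} extends to $sp=1$. For general coverings, even a much weaker bound is false.

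\begin{proposition}\label{prop:endpoint}
Let $\M$ be the closed unit ball of $\R^m$, let $p>1$ and let $\pi$ be the universal covering of a compact manifold $\N$ whose fundamental group has an infinite conjugacy class. There are Lipschitz maps $u_n:\M\to\N$ such that $\sup_nE_{1/p,p}(u_n)<\infty$ and whose continuous liftings satisfy
\[
\lim_{n\to\infty}\iint_{\M\times\M}d(\ut_n(x),\ut_n(y))\dif y\dif x=\infty .
\]
\end{proposition}

When $sp=1$, the lifting of Theorem \ref{th:BV} may therefore have to be discontinuous even though $u$ is Lipschitz. We have not settled the converse of Proposition \ref{prop:endpoint}.

\begin{openproblem}
If $\N$ is compact and all conjugacy classes of $\pi_1(\N)$ are finite, is the mean oscillation of continuous liftings bounded in terms of $E_{1/p,p}(u)$?
\end{openproblem}

\section{Discretization across scales}

Up to rescaling its metric, we assume that $\diam\M<1$. Balls of radius $r\le8$ then have a volume comparable to $r^m$. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $\M$ and on the exponents.

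We will use finitely many relatively open sets $V_1,\dotsc,V_L\subseteq\M$, each bi-Lipschitz homeomorphic to a bounded convex subset of $\R^m$, such that
\begin{equation}\label{eq:charts}
\M\times\M=\textstyle\bigcup_{i=1}^LV_i\times V_i .
\end{equation}
They exist by compactness, since any two points lie in a thin tube around an embedded arc (compare \cite[lem.\ 2.11]{VS}).

\subsection{Cells and local averages}
For each integer $k\ge0$, fix a maximal set $Z_k\subset\M$ of points at mutual distances at least $2^{-k}$. A \emph{cell} of generation $k$ is a pair $Q=(k,z)$ with $z\in Z_k$. We write $\Q_k$ for the set of these cells, and $B_Q$ for the open ball $B(z,2^{1-k})$. There is exactly one cell of generation $0$, and a ball of generation $k$ meets at most $C$ balls of any given generation $i\le k+1$. Normalizing the functions $(3\cdot2^{-k-1}-d(\cdot,z))_+$ gives a partition of unity $(\varphi_Q)_{Q\in\Q_k}$, where $\varphi_Q$ is $C2^k$-Lipschitz and has its closed support in $B_Q$.

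If $Q\in\Q_k$ and $i\le k$, an \emph{$i$-neighbour} of $Q$ is a cell $R\in\Q_i\cup\Q_{i+1}$ such that $B_R\cap B_Q\ne\emptyset$. Given a symmetric integrable kernel $\kappa:\M\times\M\to[0,\infty)$, we set
\[
\kappa_k(x)\coloneqq2^{2mk}\iint_{B(x,2^{3-k})^2}\kappa\qquad\text{and}\qquad\kappa_i(Q)\coloneqq\inf_{x\in B_Q}\kappa_i(x).
\]
A point $v_Q\in B_Q$ is \emph{typical} for $\kappa$ when $\fint_{B_Q}\kappa(v_Q,\cdot)\le3\fint_{B_Q}\fint_{B_Q}\kappa$. By Markov's inequality, $v_Q$ can be chosen to be typical for two given kernels at once.

\begin{lemma}\label{lem:avg}
Assume that each $v_Q$ is typical for $\kappa$.
\begin{enumerate}
\item[(i)] If $q\ge1$ and $\gamma>0$, then
\[
\sum_{k\ge0}2^{\gamma k}\int_\M\kappa_k^q\le C\iint_{\M\times\M}\frac{\kappa(v,w)^q}{d(v,w)^{m+\gamma}}\dif w\dif v.
\]
\item[(ii)] There is a constant $C_0$ such that, if $R$ and $R'$ are $i$-neighbours of $Q$,
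\[
\fint_{B_R}\fint_{B_{R'}}\bigl(\kappa(v_R,v)+\kappa(v,w)+\kappa(w,v_{R'})\bigr)\dif w\dif v\le C_0\,\kappa_i(Q).
\]
\item[(iii)] If $\kappa(v,w)=\rho(f(v),f(w))$ for a distance $\rho$ and a measurable map $f$, and if $a_Q\coloneqq f(v_Q)$, then $\rho(a_R,a_{R'})\le C_0\kappa_i(Q)$ for all $i$-neighbours $R,R'$ of $Q$. Moreover, for almost every $x$,
\[
\lim_{k\to\infty}\max\{\rho(f(x),a_Q)\mid Q\in\Q_k,\ x\in B_Q\}=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Jensen's inequality and Fubini's theorem, $\int_\M\kappa_k^q\le C2^{mk}\iint_{d(v,w)<2^{4-k}}\kappa^q$, and (i) follows by summing a geometric series. For (ii), the balls $B_R$ and $B_{R'}$ have volume at least $c2^{-mi}$ and are contained in $B(x,2^{3-i})$ for every $x\in B_Q$. The first part of (iii) follows from (ii) and the triangle inequality. Finally $\rho(f(x),a_Q)\le7\fint_{B_Q}\rho(f(x),f(\cdot))$, which tends to $0$ at Lebesgue points.
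\end{proof}

\subsection{Sums of atoms}
Fractional Sobolev maps will be produced by the following standard synthesis estimate.

\begin{lemma}\label{lem:atoms}
Let $\eta_k:\M\to[0,\infty)$ be measurable, with $A\coloneqq\sum_k2^{spk}\int_\M\eta_k^p<\infty$. For $Q\in\Q_k$, let $b_Q:\M\to X$ vanish outside $B_Q$, be bounded by $\inf_{B_Q}\eta_k$ and be $(2^k\inf_{B_Q}\eta_k)$-Lipschitz. Then $g\coloneqq\sum_Qb_Q$ converges absolutely almost everywhere and in $L^1$, and $E_{s,p}(g)\le CA$.
\end{lemma}

\begin{proof}
The convergence follows from $\sum_k\eta_k\in L^p(\M)$. Only cells whose ball contains $x$ or $y$ contribute to $g(x)-g(y)$, so that
\[
\|g(x)-g(y)\|\le C\sum_k\bigl(1\wedge2^kd(x,y)\bigr)\bigl(\eta_k(x)+\eta_k(y)\bigr).
\]
By symmetry and by integration over the annuli $2^{-n-1}\le d(x,y)<2^{-n}$,
\[
E_{s,p}(g)\le C\int_\M\sum_n\Bigl(\sum_k\bigl(2^{s(n-k)}\wedge2^{(s-1)(n-k)}\bigr)2^{sk}\eta_k\Bigr)^p .
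\]
We conclude by Young's convolution inequality for sequences.
\end{proof}

\subsection{First-order spaces of Banach-valued maps}\label{sec:banach}
In the spirit of Ambrosio \cite{A}, a map $h\in L^1(\M,X)$ is in $BV(\M,X)$ when there is a finite measure $\mu$ such that $|D\langle\xi,h\rangle|\le\mu$ for every $\xi$ in the unit ball of $X^*$. The least such measure is denoted by $|Dh|$, and $h\in\W^{1,q}(\M,X)$ when $|Dh|$ has a density in $L^q$. These are the usual spaces when $\dim X<\infty$.

A Lebesgue point of $h$ is a Lebesgue point of every $\langle\xi,h\rangle$. The classical potential estimate for scalar functions thus gives, at Lebesgue points $x$ and $y$,
\[
\|h(x)-h(y)\|\le C\sum_{v\in\{x,y\}}\int_{B(v,Cd(x,y))}\frac{\dif|Dh|(z)}{d(v,z)^{m-1}}.
\]
By integration,
\begin{equation}\label{eq:P1}
\iint_{d(x,y)<r}\|h(x)-h(y)\|\dif y\dif x\le Cr^{m+1}|Dh|(\M).
\end{equation}
When $q>1$ and $h\in\W^{1,q}$, the maximal theorem gives, as in \cite{H}, a function $H$ such that almost everywhere
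\begin{equation}\label{eq:P2}
\|h(x)-h(y)\|\le d(x,y)\bigl(H(x)+H(y)\bigr),\qquad\text{with}\quad\int_\M H^q\le C\int_\M|Dh|^q .
\end{equation}

\subsection{Nearest points in fibres}
By lifting a minimizing geodesic, we choose for all $\at\in\Nt$ and $a'\in\N$ a point $\Lambda(\at,a')\in\pi^{-1}(a')$ such that
\[
d\bigl(\at,\Lambda(\at,a')\bigr)=d(\pi(\at),a').
\]
The map $\pi$ is $1$-Lipschitz, and
\begin{equation}\label{eq:iso}
d(\at,\at')\le\delta/2\quad\Longrightarrow\quad d(\at,\at')=d(\pi(\at),\pi(\at')).
\end{equation}
Indeed, otherwise $\at'$ and $\Lambda(\at,\pi(\at'))$ would be distinct points of a fibre at distance less than $\delta$.

\section{Lifting with jumps}

This section contains the proof of Theorem \ref{th:BV}. Lifting from coarse to fine scales goes back to the treatment of the case $sp<1$ in \cite{BBM00,BC}, and averaging over the partitions to \cite{BBM00}. The partitions by balls of a random radius are borrowed from metric embedding theory \cite{GKL}. The additional point here is that a partition creates a jump only below a scale at which $u$ has a large oscillation.

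We fix $u\in\W^{s,p}(\M,\N)$, the kernel $\eps(v,w)\coloneqq d(u(v),u(w))$, typical points $v_Q$ and the values $a_Q\coloneqq u(v_Q)$. With $\omega\coloneqq\sup_k2^{sk}\eps_k$, Lemma \ref{lem:avg} (i) gives
\begin{equation}\label{eq:omega}
\int_\M\omega^p\le\sum_k2^{spk}\int_\M\eps_k^p\le CE_{s,p}(u).
\end{equation}

\subsection{A family of liftings}
Let $\theta\in(1,2)$. For a cell $S=(i,z)$ we set $U_S\coloneqq B(z,\theta2^{-i})\subseteq B_S$; these balls cover $\M$ in each generation. We order $\Q_i$ once and for all, and let $P_i(x)$ be the first cell $S\in\Q_i$ such that $x\in U_S$. Let $\wt_0$ be a constant in the fibre over $a_{P_0}$, and define
\[
\wt_{k+1}(x)\coloneqq\Lambda\bigl(\wt_k(x),a_{P_{k+1}(x)}\bigr).
\]
Thus $\wt_k(x)$ depends only on $P_1(x),\dotsc,P_k(x)$. By Lemma \ref{lem:avg} (iii),
\[
d(\wt_k(x),\wt_{k+1}(x))\le C_0\eps_k(x)\le C_02^{-sk}\omega(x).
\]
Hence $\wt_k$ converges almost everywhere, and by the same lemma its limit $\ut$ is a lifting of $u$.

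For $Q\in\Q_k$ and $x\in\M$, set $\at_Q(x)\coloneqq\Lambda(\wt_k(x),a_Q)$. If $R\in\Q_{k+1}$ is a $k$-neighbour of $Q$ and $x\in B_Q$, then each step of the chain $\at_Q(x),\wt_k(x),\wt_{k+1}(x),\at_R(x)$ has length at most $C_0\eps_k(Q)$, so that
\begin{equation}\label{eq:chain}
d(\at_Q(x),\at_R(x))\le3C_0\eps_k(Q).
\end{equation}
Let $j(Q)$ be the least $j\in\{0,\dotsc,k+1\}$ such that $C_0\eps_i(Q)<\delta/6$ whenever $j\le i\le k$.

\begin{lemma}\label{lem:local}
Let $Q\in\Q_k$ and let $R\in\Q_{k+1}$ be a $k$-neighbour of $Q$. If $x,x'\in B_Q$ and if $P_i(x)=P_i(x')$ for $1\le i\le j(Q)$, then $\at_Q(x)=\at_Q(x')$ and $\at_R(x)=\at_R(x')$.
\end{lemma}

\begin{proof}
With $j=j(Q)$, we have $\wt_i(x)=\wt_i(x')$ for $i\le j$, which settles the case $j=k+1$. Assume that $j\le k$. We claim that $d(\wt_i(x),\wt_i(x'))<\delta/6$ for $j\le i\le k+1$.

This is clear for $i=j$. Suppose that it holds for some $i\le k$. The cells $P_i(x)$, $P_i(x')$, $P_{i+1}(x)$ and $P_{i+1}(x')$ are $i$-neighbours of $Q$, so their values are at mutual distances less than $\delta/6$. The triangle inequality gives $d(\wt_{i+1}(x),\wt_{i+1}(x'))<\delta/2$, and then by \eqref{eq:iso}
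\[
d(\wt_{i+1}(x),\wt_{i+1}(x'))=d(a_{P_{i+1}(x)},a_{P_{i+1}(x')})<\delta/6 .
\]
This proves the claim.

The claim for $i=k$ and the triangle inequality show that $\at_Q(x)$ and $\at_Q(x')$ are at distance less than $\delta/2$. They lie in the same fibre, so they coincide. The same argument with $i=k+1$ applies to $\at_R$.
\end{proof}

\subsection{Choice of the partitions}
Let $\mathcal S(Q)$ be the set of cells $S$ of generations $1,\dotsc,j(Q)$ such that $B_S\cap B_Q\ne\emptyset$. By Lemma \ref{lem:local}, on $B_Q$ the maps $\at_Q$ and $\at_R$ are functions of the indicators $(\one_{U_S})_{S\in\mathcal S(Q)}$. We say that $Q$ is \emph{cut} when at least one of these indicators is not constant on $B_Q$, and we set
\[
K(\theta)\coloneqq\sum_{k\ge0}\ \sum_{\substack{Q\in\Q_k\\Q\text{ cut}}}\eps_k(Q)\Bigl(2^{-k(m-1)}+\sum_{S\in\mathcal S(Q)}\Per(U_S;B_Q)\Bigr).
\]

\begin{lemma}\label{lem:theta}
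There exists $\theta\in(1,2)$ such that
\[
K(\theta)\le C\delta^{1-1/s}\int_{\{\omega\ge c\delta\}}\omega^{1/s}.
\]
\end{lemma}

\begin{proof}
Let $Q\in\Q_k$ and $S\in\mathcal S(Q)\cap\Q_i$. The set of $\theta$ for which $\one_{U_S}$ is not constant on $B_Q$ has length at most $2^i\diam B_Q\le2^{i+2-k}$. By the coarea formula, $\int_1^2\Per(U_S;B_Q)\dif\theta\le2^i|B_Q|$. As $\mathcal S(Q)$ contains at most $C$ cells of each generation, the contribution of $Q$ to $\int_1^2K$ is at most
\[
C\eps_k(Q)\,|B_Q|\sum_{1\le i\le j(Q)}2^i .
\]
This vanishes if $j(Q)=0$. Otherwise $j(Q)-1\le k$ and, with $c\coloneqq1/(6C_0)$, we have $\eps_{j(Q)-1}\ge c\delta$ everywhere on $B_Q$. By the bounded overlap of the balls,
\[
\int_1^2K(\theta)\dif\theta\le C\int_\M\sum_{i:\,\eps_i(x)\ge c\delta}2^i\sum_{k\ge i}\eps_k(x)\dif x
\le C\int_\M\omega(x)\sum_{i:\,2^{si}\le\omega(x)/(c\delta)}2^{(1-s)i}\dif x .
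\]
The last sum is empty if $\omega(x)<c\delta$, and it is at most $C(\omega(x)/\delta)^{1/s-1}$ otherwise.
\end{proof}

\subsection{Decomposition of the lifting}

\begin{proof}[Proof of Theorem \ref{th:BV}]
We fix $\theta$ as in Lemma \ref{lem:theta}, together with the corresponding lifting $\ut$. Given $F$, let $f_k\coloneqq\sum_{Q\in\Q_k}\varphi_Q\,F\circ\at_Q$. The map $f_0$ is constant, and $f_k\to F\circ\ut$ almost everywhere because $d(\at_Q,\wt_k)\le C_0\eps_k$ on $B_Q$. We have $f_{k+1}-f_k=\sum_{Q\in\Q_k}b_Q$, with
\[
b_Q\coloneqq\sum_{R\in\Q_{k+1}}\varphi_Q\varphi_R\,c_{Q,R}\qquad\text{and}\qquad c_{Q,R}\coloneqq F\circ\at_R-F\circ\at_Q .
\]
Only $k$-neighbours $R$ of $Q$ contribute, and for those $\|c_{Q,R}\|\le3C_0\eps_k(Q)$ on $B_Q$ by \eqref{eq:chain}. The following series therefore converge absolutely, almost everywhere and in $L^1$:
\[
g\coloneqq\sum_{Q\text{ not cut}}b_Q,\qquad h\coloneqq f_0+\sum_{Q\text{ cut}}b_Q .
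\]
Their sum is $F\circ\ut$.

If $Q$ is not cut, then each $c_{Q,R}$ is constant on $B_Q$. Lemma \ref{lem:atoms} with $\eta_k=C\eps_k$ and \eqref{eq:omega} give $E_{s,p}(g)\le CE_{s,p}(u)$.

If $Q$ is cut, then for $x,x'\in B_Q$
\[
\|c_{Q,R}(x)-c_{Q,R}(x')\|\le6C_0\eps_k(Q)\sum_{S\in\mathcal S(Q)}|\one_{U_S}(x)-\one_{U_S}(x')| .
\]
For $\|\xi\|\le1$, the function $\langle\xi,c_{Q,R}\rangle$ is thus obtained on $B_Q$ by composing $(\one_{U_S})_S$ with a $6C_0\eps_k(Q)$-Lipschitz function on $\ell^1(\mathcal S(Q))$. It follows that $|Dc_{Q,R}|\le6C_0\eps_k(Q)\sum_S|D\one_{U_S}|$ in $B_Q$. By the Leibniz rule and by summation, $|Dh|(\M)\le CK(\theta)$.

Since $1/s\le p$, we have both
\[
\int_{\{\omega\ge c\delta\}}\omega^{1/s}\le C\delta^{1/s-p}\int_\M\omega^p\qquad\text{and}\qquad\int_\M\omega^{1/s}\le C\Bigl(\int_\M\omega^p\Bigr)^{\frac1{sp}},
\]
and \eqref{eq:BV} follows from Lemma \ref{lem:theta} and \eqref{eq:omega}.

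Finally, take $F$ distance-preserving. By \eqref{eq:iso}, the integrand in \eqref{eq:excess} vanishes unless $d(\ut(x),\ut(y))>\delta/2$. In that case one of the increments of $g$ and $h$ has norm at least $d(\ut(x),\ut(y))/2>\delta/4$, so that
\[
d(\ut(x),\ut(y))\le2\|h(x)-h(y)\|+2(4/\delta)^{p-1}\|g(x)-g(y)\|^p .
\]
As $d(x,y)^{m+sp}\le r^{m+1}$ when $d(x,y)<r$, the estimate \eqref{eq:excess} follows from \eqref{eq:P1} and \eqref{eq:BV}.
\end{proof}

\section{Sums of Sobolev spaces and gap potentials}\label{sec:sum}

\subsection{Extraction of a first-order part}
Separating the scales of small oscillation from the other ones is the principle behind the factorization of circle-valued maps \cite{BB,N08,M08}. We apply it here directly to a map $f:\M\to X$ such that $J\coloneqq J^\lambda_\gamma(f)<\infty$, with $\gamma\ge1$.

We use the two kernels
\[
\eps(v,w)\coloneqq\|f(v)-f(w)\|\wedge\lambda,\qquad\chi(v,w)\coloneqq\one_{\{\|f(v)-f(w)\|\ge\lambda\}},
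\]
points $v_Q$ that are typical for both, and $a_Q\coloneqq f(v_Q)$. A cell $Q\in\Q_k$ is \emph{good} if $C_0\chi_k(Q)<1/2$, and \emph{bad} otherwise.

Let $Q\in\Q_k$ be good and let $R,R'$ be $k$-neighbours of $Q$. By Lemma \ref{lem:avg} (ii), there are $v,w$ such that $\chi(v_R,v)=\chi(v,w)=\chi(w,v_{R'})=0$. Hence $\|a_R-a_{R'}\|<3\lambda$, and by Lemma \ref{lem:avg} (iii)
\begin{equation}\label{eq:good}
\|a_R-a_{R'}\|\le3\bigl(\|a_R-a_{R'}\|\wedge\lambda\bigr)\le3C_0\eps_k(Q)\le C\lambda .
\end{equation}
We set $f_k\coloneqq\sum_{Q\in\Q_k}\varphi_Qa_Q$ and, for $Q\in\Q_k$,
\[
b_Q\coloneqq\varphi_Q(f_{k+1}-f_k)=\sum_{R\in\Q_{k+1}}\sum_{R'\in\Q_k}\varphi_Q\varphi_R\varphi_{R'}(a_R-a_{R'}).
\]
We then define
\[
g_n\coloneqq\sum_{k<n}\ \sum_{\substack{Q\in\Q_k\\\text{good}}}b_Q,\qquad h_n\coloneqq f_n-g_n=f_0+\sum_{k<n}\ \sum_{\substack{Q\in\Q_k\\\text{bad}}}b_Q .
\]
By \eqref{eq:good}, if $Q$ is good then $b_Q$ is bounded by $C\eps_k(Q)$ and is $C2^k\eps_k(Q)$-Lipschitz. In particular
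\begin{equation}\label{eq:gn}
\|g_{n+1}-g_n\|_{L^\infty}\le C\lambda\qquad\text{and}\qquad g_n\text{ is }C\lambda2^n\text{-Lipschitz}.
\end{equation}
Let $\Sigma_k$ be the union of the balls of the bad cells of generation $k$. Since $\chi_k\ge1/(2C_0)$ on $\Sigma_k$, Lemma \ref{lem:avg} (i) gives
\begin{equation}\label{eq:Sigma}
\sum_k2^{\gamma k}|\Sigma_k|\le CJ .
\end{equation}
For almost every $x$ there is thus a least integer $n(x)\ge0$ such that $x\notin\Sigma_k$ for all $k\ge n(x)$, and $\int_\M(2^{n(x)}-1)^\gamma\dif x\le CJ$. We have $h_l(x)=h_{n(x)}(x)\eqqcolon h(x)$ for every $l\ge n(x)$.

\begin{lemma}\label{lem:h}
One has $h\in\W^{1,\gamma}(\M,X)$ and $\int_\M|Dh|^\gamma\le C\lambda^\gamma J$.
\end{lemma}

\begin{proof}
Let $n=n(x)<\infty$ and $l\ge n$. The closed supports of the finitely many $\varphi_Q$, with $Q$ bad of generation in $[n,l)$, avoid $x$. Hence $h_l=h_n=f_n-g_n$ in a neighbourhood of $x$. Any cell $Q\in\Q_n$ such that $x\in B_Q$ is good, so by \eqref{eq:good} the map $f_n=a_Q+\sum_{R\in\Q_n}\varphi_R(a_R-a_Q)$ is $C\lambda2^n$-Lipschitz on $B_Q$. Using \eqref{eq:gn}, and the fact that $h_0$ is constant, we get
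\begin{equation}\label{eq:slope}
\limsup_{y\to x}\frac{\|h_l(y)-h_l(x)\|}{d(x,y)}\le C\lambda(2^{n(x)}-1)\qquad\text{for every }l\ge n(x).
\end{equation}

We now work in a coordinate cube. There are at most $C2^{mk}|\Sigma_k|$ bad cells of generation $k$. The lines parallel to a given axis that meet $\Sigma_k$ therefore form a set of $(m-1)$-dimensional measure at most $C2^k|\Sigma_k|$. Since $\gamma\ge1$, it follows from \eqref{eq:Sigma} and the Borel--Cantelli lemma that almost every such line meets only finitely many sets $\Sigma_k$. On such a line, $h$ coincides with $h_l$ for $l$ large enough; it is thus Lipschitz there, and its slope obeys \eqref{eq:slope}.

Joining points by segments parallel to the axes shows that $h$ is integrable. The characterization of Sobolev functions by absolute continuity on lines then gives $|D\langle\xi,h\rangle|\le C\lambda(2^{n(\cdot)}-1)$ whenever $\|\xi\|\le1$.
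\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sum}]
We take $\gamma=sp$, so that $J\le\lambda^{-p}E^\lambda_{s,p}(f)$. By Lemma \ref{lem:atoms} and Lemma \ref{lem:avg} (i), $g_n$ converges almost everywhere to a map $g$ such that $E_{s,p}(g)\le CE^\lambda_{s,p}(f)$. By Lemma \ref{lem:avg} (iii), $f_n\to f$ almost everywhere. Hence $f=g+h$, and the estimate on $h$ is Lemma \ref{lem:h}.

Conversely, if $sp>1$, then \eqref{eq:P2} gives
\[
E^\lambda_{s,p}(h)\le C\iint_{\M\times\M}\frac{(d(x,y)H(x))^p\wedge\lambda^p}{d(x,y)^{m+sp}}\dif y\dif x\le C\lambda^{p-sp}\int_\M H^{sp},
\]
and $E^\lambda_{s,p}(g+h)\le2^{p-1}(E_{s,p}(g)+E^\lambda_{s,p}(h))$.
\end{proof}

\subsection{A pointwise inequality}
Averaged inequalities that bound the oscillation of a scalar function by a gap potential are due to Nguyen \cite{N11}; they have recently been sharpened by Dai, Yang, Yuan \& Zhao \cite{DYYZ}. The construction above yields a pointwise inequality for any metric target.

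\begin{proposition}\label{prop:point}
Let $\gamma>1$ and let $f$ be a measurable map from $\M$ to a metric space such that $J^\lambda_\gamma(f)<\infty$. There is a function $G$ such that $\int_\M G^\gamma\le C\lambda^\gamma J^\lambda_\gamma(f)$ and such that, for almost every $(x,y)$,
\begin{equation}\label{eq:haj}
d(f(x),f(y))\ge2\lambda\quad\Longrightarrow\quad d(f(x),f(y))\le d(x,y)\bigl(G(x)+G(y)\bigr).
\end{equation}
Moreover, $t^\gamma J^t_\gamma(f)\le C\lambda^\gamma J^\lambda_\gamma(f)$ for every $t\ge\lambda$.
\end{proposition}

\begin{proof}
By the Kuratowski embedding, we can assume that $f$ takes its values in a Banach space, and we keep the notation above. Let
\[
\beta_k(x)\coloneqq2^{mk}\int_{B(x,2^{2-k})}\chi(x,v)\dif v,\qquad\text{so that}\qquad\sum_k2^{\gamma k}\int_\M\beta_k\le CJ .
\]
Given a small $\eta>0$ depending only on $\M$, let $n_*(x)$ be the least $n\ge n(x)$ such that $\beta_k(x)<\eta$ for all $k\ge n$. The function $G_*\coloneqq\lambda(2^{n_*}-1)$ satisfies $\int_\M G_*^\gamma\le C\lambda^\gamma J$.

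If $k\ge n_*(x)$, $Q\in\Q_k$ and $x\in B_Q$, then $Q$ is good and $B_Q\subseteq B(x,2^{2-k})$. By Lemma \ref{lem:avg} (ii),
\[
\fint_{B_Q}\bigl(\chi(x,v)+\chi(v,v_Q)\bigr)\dif v\le C\eta+\tfrac12<1,
\]
so that $\|f(x)-a_Q\|<2\lambda$. Therefore
\begin{equation}\label{eq:close}
\|f(x)-f_k(x)\|\le2\lambda\qquad\text{for }k\ge n_*(x).
\end{equation}

Assume now that $\|f(x)-f(y)\|\ge2\lambda$ and that $2^{-l-1}\le d(x,y)<2^{-l}$. Every $v\in B(x,2^{-l})$ satisfies $\chi(x,v)+\chi(y,v)\ge1$, so $\beta_l(x)+\beta_l(y)\ge c\ge2\eta$. Thus $n_*(x)\vee n_*(y)>l$, and
\begin{equation}\label{eq:absorb}
\lambda\le2d(x,y)\bigl(G_*(x)+G_*(y)\bigr).
\end{equation}
For $v\in\{x,y\}$ and $k\coloneqq l\vee n_*(v)$, we have $h(v)=f_k(v)-g_k(v)$. By \eqref{eq:close} and \eqref{eq:gn},
\[
\|f(v)-h(v)-g_l(v)\|\le C\lambda(1+k-l)\le C\lambda2^{k-l}\le C\bigl(\lambda+d(x,y)G_*(v)\bigr).
\]
We also have $\|g_l(x)-g_l(y)\|\le C\lambda$ by \eqref{eq:gn}. Combining these bounds with \eqref{eq:absorb}, with \eqref{eq:P2} and with Lemma \ref{lem:h}, we obtain \eqref{eq:haj} for $G\coloneqq H+CG_*$.

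If $t\ge2\lambda$, then by \eqref{eq:haj} and by symmetry
\[
J^t_\gamma(f)\le2\int_\M\int_{2d(x,y)G(x)\ge t}\frac{\dif y}{d(x,y)^{m+\gamma}}\dif x\le\frac C{t^\gamma}\int_\M G^\gamma .
\]
For $\lambda\le t\le2\lambda$, it suffices to note that $J^t_\gamma(f)\le J^\lambda_\gamma(f)$.
\end{proof}

\begin{remark}
If $sp>1$ and $q<sp$, Proposition \ref{prop:point} gives $\sum_{j\ge0}2^{jq}J^{2^j}_{sp}(f)\le CJ^1_{sp}(f)$. The energy with numerator $\|f(x)-f(y)\|^p\wedge\|f(x)-f(y)\|^q$ is thus comparable to $E^1_{s,p}(f)$, and Theorem \ref{th:sum} contains \cite[th.\ 1.6]{VS}.
\end{remark}

\section{Lifting without jumps}

\subsection{Transport along segments}
The a priori estimates of \cite{MVS,VS} are obtained by restricting $u$ to segments, on which it is continuous. Our maps need not be continuous on segments, and we use instead their values on dyadic subdivisions. Such subdivisions have been applied to gap potentials in \cite[\S5]{VS20} and in \cite{DYYZ}.

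If $a,a'\in\N$ and $d(a,a')<\delta/3$, then $\Lambda(\at,a')$ is, for each $\at\in\pi^{-1}(a)$, the only point of $\pi^{-1}(a')$ at distance less than $\delta/3$ from $\at$. It depends continuously on $(\at,a')$, and it defines a bijection $\tau_{a,a'}:\pi^{-1}(a)\to\pi^{-1}(a')$ whose inverse is $\tau_{a',a}$. If $a,a',a''$ are at mutual distances less than $\delta/3$, then
\begin{equation}\label{eq:tri}
\tau_{a',a''}\circ\tau_{a,a'}=\tau_{a,a''},
\end{equation}
since the two images of any point are at distance less than $\delta$.

Let $\Omega\subset\R^m$ be a convex set with nonempty interior and finite diameter $\ell$. For a map $f$ defined on $\Omega$, let $\mathcal B(f)$ be the set of pairs $(v,w)$ such that $d(f(v),f(w))\ge\delta/3$. Let $S_k(f)$ be the set of $(x,y)\in\Omega\times\Omega$ such that $(x_i,x_{i+1})\in\mathcal B(f)$ for some $0\le i<2^k$, where $x_i\coloneqq x+i2^{-k}(y-x)$. Each change of variables $(x,y)\mapsto(x_i,x_{i+1})$ has Jacobian $2^{-mk}$, so that for every $\gamma>0$
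\begin{equation}\label{eq:Sk}
\iint_{S_k(f)}\frac{\dif y\dif x}{|x-y|^{m+\gamma}}\le2^{k(1-\gamma)}\iint_{\substack{(v,w)\in\mathcal B(f)\\|v-w|\le2^{-k}\ell}}\frac{\dif w\dif v}{|v-w|^{m+\gamma}} .
\end{equation}

Assume that $u:\Omega\to\N$ satisfies $J^{\delta/3}_\gamma(u)<\infty$ on $\Omega$, with $\gamma>1$. For $(x,y)\notin S_k(u)$, let
\[
T^k_{x,y}:\pi^{-1}(u(x))\to\pi^{-1}(u(y))
\]
be the composition of the maps $\tau_{u(x_i),u(x_{i+1})}$. By \eqref{eq:tri}, $T^{k+1}_{x,y}=T^k_{x,y}$ whenever both are defined. By \eqref{eq:Sk} and the Borel--Cantelli lemma, almost every $(x,y)$ lies in only finitely many sets $S_k(u)$. The sequence $(T^k_{x,y})_k$ is then eventually defined and constant, and we denote its final value by $T_{x,y}$.

\begin{lemma}\label{lem:parallel}
A lifting $\ut$ of $u$ is jump-free on $\Omega$ if and only if
\begin{equation}\label{eq:parallel}
\ut(y)=T_{x,y}(\ut(x))\qquad\text{for almost every }(x,y)\in\Omega\times\Omega .
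\end{equation}
In that case,
\begin{equation}\label{eq:differ}
\iint_{d(\ut(x),\ut(y))\ne d(u(x),u(y))}\frac{\dif y\dif x}{|x-y|^{m+\gamma}}\le\frac{J^{\delta/3}_\gamma(u)}{1-2^{1-\gamma}} .
\end{equation}
\end{lemma}

\begin{proof}
Changing $u$ on a null set affects $T_{x,y}$ only for a null set of pairs, so we can assume that $\pi\circ\ut=u$ everywhere.

If $\ut$ is jump-free, then \eqref{eq:Sk} with exponent $1$ and dominated convergence show that $|S_k(\ut)|\to0$. Almost every $(x,y)$ thus lies outside $S_k(\ut)$ for infinitely many $k$. For such $k$ we have $(x,y)\notin S_k(u)$ and $\ut(x_{i+1})=\tau_{u(x_i),u(x_{i+1})}(\ut(x_i))$ for every $i$. Hence $\ut(y)=T^k_{x,y}(\ut(x))$, and \eqref{eq:parallel} follows.

Assume now \eqref{eq:parallel}. If $(x,y)\notin\bigcup_{k\ge0}S_k(u)$, then $T_{x,y}=T^0_{x,y}=\tau_{u(x),u(y)}$. For almost every such pair, $d(\ut(x),\ut(y))=d(u(x),u(y))$. Summing \eqref{eq:Sk} over $k$ gives \eqref{eq:differ}. In particular $J^{\delta/3}_\gamma(\ut)<\infty$, so that $\ut$ is jump-free.
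\end{proof}

\subsection{Existence of a lifting}
When $\gamma\ge2$, the transport has no holonomy.

\begin{lemma}\label{lem:flat}
If $\gamma\ge2$, then $T_{y,z}\circ T_{x,y}=T_{x,z}$ for almost every $(x,y,z)\in\Omega^3$.
\end{lemma}

\begin{proof}
Let $n=2^k$, and divide the possibly degenerate triangle $xyz$ into $n^2$ triangles with vertices
\[
x+\tfrac in(y-x)+\tfrac jn(z-x),\qquad i,j\ge0,\quad i+j\le n .
\]
This subdivision has at most $3n^2$ edges. For an edge $(v,w)$ with $w=v+(y-x)/n$, the change of variables $(x,y,z)\mapsto(v,w,z-x)$ has Jacobian $n^{-m}$. The set of triples for which $(v,w)\in\mathcal B(u)$ has therefore measure at most
\[
C\ell^mn^m\bigl|\{(v,w)\in\mathcal B(u)\mid|v-w|\le\ell/n\}\bigr|
\le\frac{C\ell^{2m+2}}{n^2}\iint_{\substack{(v,w)\in\mathcal B(u)\\|v-w|\le\ell/n}}\frac{\dif w\dif v}{|v-w|^{m+2}} .
\]
The last integral tends to $0$ as $n\to\infty$, since $\gamma\ge2$. The edges in the two other directions are handled symmetrically.

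For almost every triple, there are thus infinitely many $k$ for which no edge lies in $\mathcal B(u)$. For such $k$, \eqref{eq:tri} holds on every small triangle. Moving a path across these triangles one at a time, we get $T^k_{y,z}\circ T^k_{x,y}=T^k_{x,z}$. We conclude by taking $k$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gap}]
We have $J^{\delta/3}_\gamma(u)\le J^\lambda_\gamma(u)<\infty$, and being jump-free is invariant under bi-Lipschitz changes of variables.

(i) We identify a set $V_i$ from \eqref{eq:charts} with a convex set $\Omega$, and we let $\mathcal L(\Omega)$ be the set of jump-free liftings of $u$ on $\Omega$, modulo equality almost everywhere. By Lemmas \ref{lem:flat} and \ref{lem:parallel}, for almost every $x\in\Omega$ and every $\at\in\pi^{-1}(u(x))$, the map $y\mapsto T_{x,y}(\at)$ belongs to $\mathcal L(\Omega)$. In particular $\mathcal L(\Omega)\ne\emptyset$.

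If $\Omega'\subseteq\Omega$ is convex with nonempty interior, then the restriction $\mathcal L(\Omega)\to\mathcal L(\Omega')$ is a bijection. Indeed, by \eqref{eq:parallel}, any element $\widetilde v$ of either set is of the form $y\mapsto T_{x,y}(\widetilde v(x))$ for almost every $x\in\Omega'$. This formula both determines $\widetilde v$ and extends it to $\Omega$.

Every point of $\Omega$ has a basis of convex neighbourhoods in $\Omega$. The space of germs of jump-free liftings of $u$ is therefore, over $V_i$, the product of $V_i$ with the discrete set $\mathcal L(\Omega)$. It is thus a covering space of $\M$ with nonempty fibres. Since $\M$ is simply-connected, it has a continuous section. This section defines a lifting of $u$ that is jump-free in a neighbourhood of each point, and hence on $\M$ by compactness.

(ii) By \eqref{eq:differ} and \eqref{eq:charts},
\begin{equation}\label{eq:differM}
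\iint_{d(\ut(x),\ut(y))\ne d(u(x),u(y))}\frac{\dif y\dif x}{d(x,y)^{m+\gamma}}\le CJ^{\delta/3}_\gamma(u).
\end{equation}
Hence $J^\lambda_\gamma(\ut)\le CJ^\lambda_\gamma(u)$, and \eqref{eq:gap} follows from Proposition \ref{prop:point}.
\end{proof}

\subsection{Estimates for Sobolev mappings}

\begin{proof}[Proof of Theorem \ref{th:free}]
Let $\gamma=sp$ and $\lambda=\delta/4$. Since $\lambda^pJ^\lambda_{sp}(u)\le E_{s,p}(u)$, assertion (i) follows from Theorem \ref{th:gap}. If $\ut$ is jump-free, then by \eqref{eq:differM}
\[
\lambda^pJ^\lambda_{sp}(\ut)\le E^\lambda_{s,p}(\ut)\le E_{s,p}(u)+C\lambda^pJ^{\delta/3}_{sp}(u)\le CE_{s,p}(u).
\]
As $E^\lambda_{s,p}(F\circ\ut)\le E^\lambda_{s,p}(\ut)$, Theorem \ref{th:sum} provides $g$ and $h$, and Proposition \ref{prop:point} applied to $\ut$ provides $G$, with the estimate \eqref{eq:free}. Inequality \eqref{eq:point} follows from \eqref{eq:iso} when $d(\ut(x),\ut(y))\le\delta/2$, and from \eqref{eq:haj} otherwise.
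\end{proof}

\section{About the optimality of the results}

\subsection{Growth of the integrand}

\begin{proof}[Proof of Corollary \ref{cor:orlicz}]
The constants may depend here on $\pi$, $\delta$ and $\Phi$. Assume \eqref{eq:dini}, and let $G$ be as in the proof of Theorem \ref{th:free}. Since $\Phi(t)\le Ct^p$ on $[0,\delta/2]$, we get from \eqref{eq:iso} and \eqref{eq:haj} that
\[
\Phi\bigl(d(\ut(x),\ut(y))\bigr)\le Cd(u(x),u(y))^p+\Phi\bigl(2d(x,y)G(x)\bigr)+\Phi\bigl(2d(x,y)G(y)\bigr).
\]
By integration over dyadic annuli and by monotonicity,
\[
\int_\M\frac{\Phi(2d(x,y)G(x))}{d(x,y)^{m+sp}}\dif y\le C\sum_{n\ge0}2^{spn}\Phi\bigl(2^{1-n}G(x)\bigr)\le CG(x)^{sp}\int_0^\infty\frac{\Phi(t)}{t^{1+sp}}\dif t .
\]
The last integral is finite, because $p>sp$ and \eqref{eq:dini} holds. Thus \eqref{eq:orlicz} follows from \eqref{eq:free}.

Conversely, if $\Nt$ is not compact, it contains a distance-preserving ray $\sigma:[0,\infty)\to\Nt$. Let $\phi:\M\to[0,\infty)$ be a Lipschitz function equal to the coordinate $x_1$ on some coordinate cube, and let $\ut_n\coloneqq\sigma(n\phi)$ and $u_n\coloneqq\pi\circ\ut_n$. Since $\N$ is compact, $d(u_n(x),u_n(y))\le C\bigl(nd(x,y)\wedge1\bigr)$, so that $E_{s,p}(u_n)\le Cn^{sp}$. Keeping only the pairs in the cube such that $|x-y|\le2|x_1-y_1|$, we see that the left-hand side of \eqref{eq:orlicz} is at least
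\[
c\int_0^{c}\frac{\Phi(nt)}{t^{1+sp}}\dif t=c\,n^{sp}\int_0^{cn}\frac{\Phi(t)}{t^{1+sp}}\dif t .
\]
Letting $n\to\infty$, we obtain \eqref{eq:dini}.
\end{proof}

\subsection{Failure of a priori estimates at the endpoint}
The construction exploits the fact that a bubble can be conjugated at almost no cost in a critical space, as in \cite{VS20}.

\begin{proof}[Proof of Proposition \ref{prop:endpoint}]
Choose Lipschitz loops $\beta:[-1,1]\to\N$ and $\alpha_n:[0,1]\to\N$, based at a point $a$, such that the classes of $\alpha_n\beta\alpha_n^{-1}$ in $\pi_1(\N,a)$ are pairwise distinct. We extend $\beta$ to $\R$ by the constant $a$.

Points have zero capacity in $W^{1/p,p}(\R)$. There are thus smooth functions $\psi_n:\R\to[0,1]$, supported in $(-\frac12,\frac12)$ and equal to $1$ on some interval $[-r_n,r_n]$, such that $E_{1/p,p}(\alpha_n\circ\psi_n)\le1$ on $\R$. Let $v_n(t)\coloneqq\beta(t/r_n)$ if $|t|\le r_n$, and $v_n(t)\coloneqq\alpha_n(\psi_n(t))$ otherwise. For all $t,t'\in\R$,
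\[
d(v_n(t),v_n(t'))\le d\bigl(\alpha_n(\psi_n(t)),\alpha_n(\psi_n(t'))\bigr)+d\bigl(\beta(t/r_n),\beta(t'/r_n)\bigr).
\]
Since $E_{1/p,p}$ is scale-invariant on $\R$, the energies of the maps $v_n$ are bounded. Integrating the kernel in the remaining variables, so are those of the maps $u_n(x)\coloneqq v_n(x_1)$.

Up to a deck transformation, the continuous lifting $\ut_n$ equals a fixed point $\at\in\pi^{-1}(a)$ on $\{x_1\le-\frac12\}$. On $\{x_1\ge\frac12\}$, it equals the endpoint $\at_n$ of the lifting of $\alpha_n\beta\alpha_n^{-1}$ issued from $\at$. The points $\at_n$ are distinct elements of one fibre, and bounded subsets of $\Nt$ are relatively compact. Hence $d(\at,\at_n)\to\infty$, and the conclusion follows.
\end{proof}

\subsection{Role of the assumptions}

\begin{remark}\label{rem:vortex}
Let $m\ge2$ and consider the classical vortex $u(x)=(x_1,x_2)/|(x_1,x_2)|$ on the unit ball \cite{BBM00}, which belongs to $\W^{s,p}$ when $sp<2$. If $1\le sp<2$, it has no lifting in $\W^{s,p}+\W^{1,1}$. Indeed, such a lifting would have vanishing mean oscillation on almost every circle around the singular set, whereas $u$ has degree one on these circles. Likewise, $J^{\delta/3}_\gamma(u)<\infty$ for $1<\gamma<2$, but the transport around the singular set is nontrivial, so that no lifting satisfies \eqref{eq:parallel}. The exponent $2$ in Theorems \ref{th:free} (i) and \ref{th:gap} (i) is thus optimal.
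\end{remark}

\begin{remark}\label{rem:threshold}
Let $\N=\R/\delta\mathbb Z$, and let $u$ take the values $0$, $\delta/3$ and $2\delta/3$ on three sets of positive measure that partition $\M$. If $\delta/3<\lambda\le2\delta/3$, then $J^\lambda_\gamma(u)=0$. A lifting satisfying \eqref{eq:gap} would have $J^\lambda_\gamma(\ut)=0$, and would provide three real numbers at mutual distances exactly $\delta/3$. This is impossible, so the threshold in Theorem \ref{th:gap} cannot be increased.
\end{remark}

\begin{remark}
Let $\N=\R/\delta\mathbb Z$ with $\delta$ small, and let $\ut(x)=x_1$ on the unit ball. Then $E_{s,p}(u)\le C\delta^{p-sp}$, whereas \eqref{eq:point} forces $\int G^{sp}\ge c$. The power of $\delta$ in \eqref{eq:free} is thus optimal, and the constant in Theorem \ref{th:VS} cannot be independent of the separation \eqref{eq:sep}.
\end{remark}

\end{document}
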